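\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)}, itemsep=.5ex}
\setlist[itemize]{leftmargin=*, topsep=1ex, itemsep=1ex, label=$\circ$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}[1]{{#1}_{\mathrm{reg}}}
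\newcommand{\sing}[1]{{#1}_{\mathrm{sg}}}
\DeclareMathOperator{\Deflt}{Def^{lt}}
\DeclareMathOperator{\Spec}{Spec}

\title[The singular BTT theorem in dimension at most four]{The singular Bogomolov--Tian--Todorov theorem \\ in dimension at most four: \\ a short proof and a necessary exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact K\"ahler klt space $X$ of dimension at most four with $\mathrm c_1(X) = 0$.
We give a short proof of Graf's unobstructedness theorem for the locally trivial deformations of $X$, in corrected form.
It uses neither Ricci-flat metrics nor holonomy, and it needs no condition on the singular locus.
The correction consists in excluding irreducible Calabi--Yau fourfolds and their quasi-\'etale quotients.
Without it the theorem is false: we write down a sextic fourfold with a single canonical singular point whose locally trivial deformations are obstructed.
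The application to the Kodaira problem remains valid.
\end{abstract}

\maketitle

\section{Introduction}

The BTT (= Bogomolov--Tian--Todorov) theorem says that a compact K\"ahler manifold with vanishing real first Chern class has a smooth Kuranishi space.
For a compact K\"ahler space $X$ with klt singularities and $\mathrm c_1(X) = 0$, the object to look at is the base $\Deflt(X)$ of the semiuniversal locally trivial deformation.
The following is known about it:
\begin{itemize}
\item Unobstructedness: $\Deflt(X)$ is smooth if $X$ has quotient singularities~\cite{GS21}, or if $X$ is primitive symplectic~\cite[Thm.~4.7]{BL22}.
\item Approximation: whenever $\Deflt(X)$ is smooth, the projective fibres are dense in it~\cite[Thm.~1.2]{GS21}.
In any case, $X$ has some locally trivial deformation over a smooth base with dense projective fibres~\cite[Thm.~B]{BGL22}.
\end{itemize}

The main theorem of Graf's paper~\cite[Thm.~1.1]{Gra21} asserts that $\Deflt(X)$ is smooth provided that $\dim X \le 4$, $\dim \sing X \le 1$ and $\wt q(X) \ne \dim X - 3$, where $\wt q$ is the augmented irregularity.\footnote{We always refer to the arXiv version of January 2021. We have not compared it with the statement printed in the later journal version, and our comments concern only the preprint.}
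Our aim is a simpler proof.
However, \emph{the assertion cannot be proved as stated, because it is false}: the list of possible holonomy groups in~\cite[\S4.2]{Gra21} leaves out $\mathrm{SU}(4)$, and in that case there is a counterexample.
We prove the assertion in all other cases, with no hypothesis on $\sing X$.

\begin{thm}[Singular BTT theorem, corrected] \label{btt}
Let $X$ be a normal compact K\"ahler klt space of dimension $n \le 4$ with $\mathrm c_1(X) = 0$ in $\HH^2(X, \R)$.
Then $\Deflt(X)$ is smooth, except possibly if
\begin{enumerate}
\item\label{exc.1} $\wt q(X) = n - 3$, or
\item\label{exc.2} $n = 4$, $\wt q(X) = 0$, and $\HH^2(X', \sO_{X'}) = 0$ for all quasi-\'etale covers $X' \to X$.
\end{enumerate}
It is always smooth if $\HH^2(X, \sO_X) \ne 0$.
\end{thm}

Exception~\ref{exc.1} is Graf's.
Exception~\ref{exc.2} is the missing $\mathrm{SU}(4)$ case, where the index one cover of $X$ is an irreducible Calabi--Yau fourfold.
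Neither can be dropped (Remark~\ref{sharp}).

\begin{thm}[Obstructed Calabi--Yau hypersurfaces] \label{example}
For each $n \ge 3$ there is a hypersurface $X \subset \PP^{n+1}$ of degree $n + 2$ with exactly one singular point, which is canonical, such that $\omega_X \cong \sO_X$, $\wt q(X) = 0$, and $\Deflt(X)$ is not smooth.
For $n = 4$ one may take
\[ x_0^2 (x_1^4 + x_2^4) + x_0^3 (x_3^3 + x_4^3 + x_5^3) = x_1^6 + x_2^6 + x_3^6 + x_4^6 + x_5^6. \]
\end{thm}

This sextic satisfies all the hypotheses of~\cite[Thm.~1.1]{Gra21}.
Theorem~\ref{example} also gives a negative answer to the question, raised in the introductions of~\cite{GS21} and~\cite{BGL22}, whether $\Deflt(X)$ is always smooth.
The hypersurfaces themselves are not new.
They belong to a series whose equisingular strata were shown to be singular by A.~and D.~Gourevitch~\cite[Thm.~3.1]{GG09}, building on plane curves of du~Plessis and Wall.
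We add the observation that this series contains Calabi--Yau varieties with canonical singularities, and a direct computation of the obstruction.

The consequence for which Graf needs his theorem survives.

\begin{cor}[Kodaira problem] \label{kod}
Let $X$ be as in Theorem~\ref{btt}, the exceptional cases included.
Then the points with projective fibre are dense in $\Deflt(X)$.
If $X$ is not projective, then $\Deflt(X)$ is smooth.
\end{cor}

The results of~\cite{Gra21} on fundamental groups and on the Beauville--Bogomolov decomposition use the BTT theorem only through this corollary, so they are not affected either.

\subsection*{Two-forms on fourfolds}

Graf splits off a torus and decomposes the tangent sheaf according to the holonomy of a singular Ricci-flat metric~\cite{CGGN22}.
He then removes the flat summand by a Lipman--Zariski type theorem, which is where $\dim \sing X \le 1$ enters.
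This produces a symplectic form, and~\cite[Thm.~4.7]{BL22} finishes the argument.
Alternatively one can start from the decomposition theorem~\cite[Thm.~A]{BGL22}.
That route does not restrict $\sing X$, but it rests on the same holonomy theory and on the projective decomposition theorem.

We obtain the symplectic form from Serre duality instead.
Call a normal compact K\"ahler klt space $W$ \emph{symplectic} if $\reg W$ carries a non-degenerate holomorphic $2$-form that extends holomorphically to a resolution.

\begin{prp}[Existence of symplectic forms] \label{symp}
Let $W$ be a normal compact K\"ahler klt fourfold with $\omega_W \cong \sO_W$.
If $h^2(W, \sO_W) \ge 1$ or $h^1(W, \sO_W) \ge 2$, then $W$ is symplectic.
\end{prp}

The reason is that the wedge product of forms is a perfect pairing, as shown in the projective case by Greb--Kebekus--Peternell~\cite[\S6]{GKP16}, and that on the $2$-forms of a fourfold this pairing is symmetric.
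To reduce Theorem~\ref{btt} to this situation, we multiply a cover of $X$ by a torus.
No splitting theorem is needed.

\subsection*{Hamiltonian deformations}

The second ingredient holds in any dimension.

\begin{thm}[Symplectic spaces are unobstructed] \label{unob}
If $W$ is symplectic, then $\Deflt(W)$ is smooth.
\end{thm}

This is essentially due to Bakker--Lehn~\cite[Thm.~4.7]{BL22}; see also~\cite{Nam01} and~\cite[\S2]{BGL22}.
Their proof combines $T^1$-lifting with the degeneration of a reflexive Hodge--de~Rham spectral sequence over Artinian bases.
We give a complete proof that uses neither of these, nor the Kebekus--Schnell extension theorem.
We show that every first order deformation is given by Hamiltonian vector fields, and then reglue $W$ along their flows.

The idea that Hamiltonian deformations are unobstructed once $\HH^2(\C) \to \HH^2(\sO)$ is onto is known for manifolds from~\cite{KV02, Hit12, FM12, KuV19}.
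Hacon and Wang~\cite[Prop.~3.2]{HW26} use Hamiltonian regluing on singular spaces, for the directions obtained from a K\"ahler class.
Step~3 in Section~\ref{sec unob} is the same kind of induction as theirs, written with time-dependent flows.

\section{Notation and basic facts}

A \emph{quasi-\'etale cover} is a finite surjection of connected normal complex spaces that is \'etale in codimension one.
For a compact klt space $X$ we write $q(X) = h^1(X, \sO_X)$, which by Fact~\ref{res} is the irregularity of a resolution.
The supremum of $q(X')$ over all quasi-\'etale covers $X' \to X$ is denoted by $\wt q(X)$.

The properties of being K\"ahler, being klt and having $\mathrm c_1 = 0$ pass to quasi-\'etale covers.
By the trace map, the numbers $h^i(\sO)$ do not decrease under such covers.
Vector fields on a normal space extend across analytic subsets of codimension two.
Like~\cite{Gra21}, we rely on the next two facts.

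\begin{fact}[Index one covers, {\cite[Cor.~1.18]{CGP23}}] \label{index}
If $X$ is a normal compact K\"ahler klt space with $\mathrm c_1(X) = 0$, then $K_X$ is torsion.
Hence there is a quasi-\'etale cover $X' \to X$ with $\omega_{X'} \cong \sO_{X'}$.
\end{fact}

\begin{fact}[Resolutions] \label{res}
Let $W$ be a normal compact K\"ahler klt space.
Its functorial resolution $\pi \colon Y \to W$ is a projective morphism and an isomorphism over $\reg W$, and $Y$ is K\"ahler.
Moreover:
\begin{enumerate}
\item\label{res.1} Every vector field on an open set $U \subset W$ lifts to $\pi^{-1}(U)$.
\item\label{res.2} The singularities of $W$ are rational: $R\pi_* \sO_Y = \sO_W$ and $R\pi_* \omega_Y = \omega_W$.
\end{enumerate}
\end{fact}

See~\cite[Thm.~3.45]{Kol07} and~\cite[\S4]{GK14} for the resolution and for~\ref{res.1}.
For~\ref{res.2}, see~\cite[Thms.~5.10 and~5.22]{KM98}, and~\cite{Fuj22} for the analytic setting.

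\subsection*{Deformation theory}

Let $X$ be a normal compact complex space and put $A_m = \C[t]/(t^{m+1})$.
We recall the following from~\cite[\S2]{BGL22}.
On a suitable open cover $\{ U_i \}$, a locally trivial deformation of $X$ over $A_m$ is given by automorphisms
\[ \varphi_{ij} = \exp(v_{ij}) \ \text{ of } \ \sO_{U_{ij}} \otimes A_m, \qquad v_{ij} \in \sT_X(U_{ij}) \otimes t A_m, \]
such that $\varphi_{ij} \varphi_{jk} = \varphi_{ik}$.
Every $A_m$-algebra automorphism that is the identity modulo $t$ is such an exponential.
Lifting the $v_{ij}$ arbitrarily to $A_{m+1}$ gives
\begin{equation} \label{obs}
\varphi_{ij} \varphi_{jk} \varphi_{ik}^{-1} = \exp(t^{m+1} o_{ijk}).
\end{equation}
The deformation has a locally trivial extension to $A_{m+1}$ if and only if the class of $(o_{ijk})$ in $\HH^2(X, \sT_X)$ vanishes.
A semiuniversal locally trivial deformation exists by~\cite[Cor.~0.3]{FK87}, and its base $\Deflt(X)$ has tangent space $\HH^1(X, \sT_X)$.

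\begin{lem} \label{crit}
The following are equivalent, all deformations being locally trivial.
\begin{enumerate}
\item\label{crit.1} $\Deflt(X)$ is smooth.
\item\label{crit.2} For all $m$, every deformation of $X$ over $A_m$ extends to $A_{m+1}$.
\item\label{crit.3} For all $m \ge 1$, every deformation of $X$ over $A_1$ extends to $A_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Every deformation over $A_m$ is induced by a map $\Spec A_m \to \Deflt(X)$, so \ref{crit.1} implies~\ref{crit.2}, which implies~\ref{crit.3}.
Assume~\ref{crit.3} and embed $\Deflt(X)$ in its tangent space.
Suppose its ideal contains a series $P \ne 0$, with lowest homogeneous part $P_m$ of degree $m$.
Choose a tangent vector $\kappa$ with $P_m(\kappa) \ne 0$.
By~\ref{crit.3} there is a map $\Spec A_m \to \Deflt(X)$ with derivative $\kappa$.
It pulls $P$ back to $P_m(\kappa) t^m \ne 0$, a contradiction.
\end{proof}

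\section{Symplectic forms and Hamiltonian deformations}

Here we prove Proposition~\ref{symp} and Theorem~\ref{unob}.
Throughout, $W$ is a normal compact K\"ahler klt space and $\pi \colon Y \to W$ is as in Fact~\ref{res}.

\subsection{Proof of Proposition~\ref{symp}}

Let $\nu$ span $\HH^0(Y, \omega_Y) = \HH^0(W, \omega_W)$.
By Fact~\ref{res}\ref{res.2}, the map $\nu \colon \sO_Y \to \omega_Y$ becomes an isomorphism after applying $R\pi_*$.
It is therefore bijective on cohomology.
By Hodge symmetry, every class in $\HH^{4-p}(Y, \omega_Y)$ is then represented by $\overline\beta \wedge \nu$ for a holomorphic $(4-p)$-form $\beta$.

If $\alpha \ne 0$ is a holomorphic $p$-form on $Y$, then $[\overline\alpha] \ne 0$ in $\HH^p(Y, \sO_Y)$.
Serre duality gives a $\beta$ with $\int_Y \overline\alpha \wedge \overline\beta \wedge \nu \ne 0$, and in particular $\alpha \wedge \beta \ne 0$.
Thus
\begin{equation} \label{pairing}
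\wedge \colon \HH^0(Y, \Omega_Y^p) \times \HH^0(Y, \Omega_Y^{4-p}) \longrightarrow \C \nu
\end{equation}
is a perfect pairing for every $p$.

Either hypothesis implies $\HH^0(Y, \Omega_Y^2) \ne 0$.
If $h^2(W, \sO_W) \ge 1$, this is Hodge symmetry.
If $h^1(W, \sO_W) \ge 2$, take linearly independent $1$-forms $\alpha_1, \alpha_2$ on $Y$.
By~\eqref{pairing} there is a $3$-form $\beta$ with $\alpha_1 \wedge \beta = 0$ and $\alpha_2 \wedge \beta = \nu$.
So $\alpha_2$ is not a multiple of $\alpha_1$ at a general point, and $\alpha_1 \wedge \alpha_2 \ne 0$.

For $p = 2$, the pairing~\eqref{pairing} is now a non-zero symmetric bilinear form.
Hence there is a $2$-form $\sigma$ with $\sigma \wedge \sigma = \nu$.
As $\nu$ has no zeros on $\reg W$, the form $\sigma$ is non-degenerate there. \qed

\subsection{Cohomology in degree two}

The following lemma needs no symplectic form.
It can also be extracted from~\cite[\S2]{BL21}.
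The first paragraph of our proof is an argument of Koll\'ar and Mori~\cite[(12.1.4)]{KM92}.
For a reduced complex space $V$, put $\sH_V = \sO_V / \C$.

\begin{lem} \label{onto}
The following maps are surjective:
\begin{enumerate}
\item\label{onto.1} $\HH^2(W, \C) \to \HH^2(W, \sO_W)$,
\item\label{onto.2} $\dd \colon \HH^1(W, \sH_W) \to \HH^1(W, \pi_* \Omega_Y^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Push forward the exponential sequence of $Y$.
Since $R\pi_* \sO_Y = \sO_W$ and $\exp \colon \sO_W \to \sO_W^*$ is onto, we get $R^1 \pi_* \Z = 0$ and $R^1 \pi_* \sO_Y^* \cong R^2 \pi_* \Z$.
In particular, for a fibre $F$ of $\pi$, every class in $\HH^2(F, \Z)$ is the Chern class of a line bundle.
As $F$ is projective, a line bundle of degree zero on all curves in $F$ has an algebraically trivial power~\cite[Cor.~1.4.38]{Laz04}, so its Chern class is torsion.
It follows that the classes of curves span $\HH_2(F, \Q)$.
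Therefore:
\begin{itemize}
\item[$(\dagger)$] A class in $\HH^2(Y, \C)$ of degree zero on all curves contracted by $\pi$ maps to zero in $\HH^0(W, R^2 \pi_* \C)$.
\end{itemize}

For~\ref{onto.1}, represent a class in $\HH^2(W, \sO_W) = \HH^2(Y, \sO_Y)$ by a closed $(0,2)$-form.
Its de~Rham class has degree zero on every curve.
By $(\dagger)$, the vanishing of $R^1 \pi_* \C$ and the Leray spectral sequence, it comes from $\HH^2(W, \C)$.

For~\ref{onto.2}, pushing forward $0 \to \C \to \sO_Y \to \sH_Y \to 0$ gives
\[ \pi_* \sH_Y = \sH_W \qquad \text{and} \qquad R^1 \pi_* \sH_Y \cong R^2 \pi_* \C. \]
Let $a \in \HH^1(W, \pi_* \Omega_Y^1)$.
By Leray, this group is the subspace of $\HH^1(Y, \Omega_Y^1)$ consisting of the classes that vanish near each fibre of $\pi$.
Now $\sH_Y$ is the sheaf of closed holomorphic $1$-forms, so $\HH^1(Y, \sH_Y) = \HH^{2,0}(Y) \oplus \HH^{1,1}(Y)$ by Hodge theory.
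Thus $a = \dd b$ for some $b \in \HH^1(Y, \sH_Y)$.

If $C$ is the normalization of a contracted curve, then $a|_C = 0$.
Hence $b|_C = 0$, because $\dd \colon \sH_C \to \Omega_C^1$ is an isomorphism.
So $(\dagger)$ applies to the image of $b$ in $\HH^2(Y, \C)$, and shows that $b$ maps to zero in $\HH^0(W, R^1 \pi_* \sH_Y)$.
By Leray again, $b \in \HH^1(W, \sH_W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{unob}} \label{sec unob}

Let $\sigma$ be a holomorphic $2$-form on $Y$ that is non-degenerate on $\reg W$.
It is closed, since $Y$ is compact K\"ahler.
Given $\kappa \in \HH^1(W, \sT_W)$, we will extend $\kappa$ to all orders.
This suffices by Lemma~\ref{crit}.

\subsubsection*{Step 1: $\kappa$ is Hamiltonian}
Lifting a vector field to $Y$ and contracting it with $\sigma$ defines an injection $\sT_W \to \pi_* \Omega_Y^1$.
It is an isomorphism, because a $1$-form on $\pi^{-1}(U)$ determines a vector field on $\reg U$, and this extends to $U$.
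For a local function $h$ on $W$, let $\xi_h$ be the vector field corresponding to $\dd h$, and put $\{ h, h' \} = \xi_h(h')$.
On $\reg W$ this is the usual Poisson bracket.
So the Jacobi identity holds, that is, $\xi_h$ is a derivation of the bracket.

By Lemma~\ref{onto}\ref{onto.2}, on a sufficiently fine finite Stein cover $\{ U_i \}$ there are functions $h^0_{ij} \in \sO_W(U_{ij})$ such that $(\xi_{h^0_{ij}})$ represents $\kappa$ and the \v Cech coboundary $\delta h^0$ is locally constant.
Apply Lemma~\ref{onto}\ref{onto.1} to a basis of $\HH^2(W, \sO_W)$ and refine the cover once more.
Then every \v Cech $2$-cocycle of $\sO_W$ on $\{ U_i \}$ is cohomologous to a locally constant one.

\subsubsection*{Step 2: Flows}
Let $h \in \sO_W(U)[[t]]$.
Its \emph{flow} is the series of operators $\varphi = \id + t \varphi^{(1)} + \cdots$ on $\sO_U$ determined recursively by
\[ \frac{\dd \varphi}{\dd t} = \xi_h \circ \varphi. \]
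It acts $\C[[t]]$-linearly on $\sO_U[[t]]$ and fixes locally constant series.
Modulo $t^{m+1}$, it depends only on $\xi_h$ modulo $t^m$.

For $a, b \in \sO_U$, both $\varphi \{ a, b \}$ and $\{ \varphi a, \varphi b \}$ solve $\dd y / \dd t = \xi_h(y)$ with the same initial value, so they are equal.
The same goes for products.
Thus $\varphi$ is an algebra automorphism with $\varphi \circ \xi_{h'} = \xi_{\varphi(h')} \circ \varphi$.
If $\varphi'$ is the flow of $h'$, the product rule now shows that
\begin{equation} \label{comp}
\varphi \varphi' \ \text{ is the flow of } \ h + \varphi(h').
\end{equation}

\subsubsection*{Step 3: Regluing}
Consider series $h_{ij} \in \sO_W(U_{ij})[[t]]$ with constant terms $h^0_{ij}$ and flows $\varphi_{ij}$.
Say that they are \emph{$m$-good} if
\[ c_{ijk} \coloneqq h_{ij} + \varphi_{ij}(h_{jk}) - h_{ik} \]
is locally constant modulo $t^m$ for all $i, j, k$.
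In that case $\xi_{c_{ijk}} \equiv 0$ modulo $t^m$, so \eqref{comp} gives
\begin{equation} \label{cocycle}
\varphi_{ij} \varphi_{jk} \equiv \varphi_{ik} \pmod{t^{m+1}}.
\end{equation}
The $\varphi_{ij} = \id + t \xi_{h^0_{ij}} + \cdots$ then define a locally trivial deformation over $A_m$ extending $\kappa$.
It remains to find $m$-good series for all $m \ge 1$.

The choice $h = h^0$ is $1$-good.
Suppose that $h$ is $m$-good.
Expanding the definition of $c$ yields
\[ \varphi_{ij}(c_{jkl}) - c_{ikl} + c_{ijl} - c_{ijk} = (\varphi_{ij} \varphi_{jk} - \varphi_{ik})(h_{kl}). \]
Read this modulo $t^{m+1}$.
The right-hand side vanishes by~\eqref{cocycle}.
Also $\varphi_{ij}(c_{jkl}) \equiv c_{jkl}$, since $\varphi_{ij}$ fixes locally constant series and is the identity modulo $t$.
Hence the coefficient $e$ of $t^m$ in $c$ is a \v Cech $2$-cocycle of $\sO_W$.

By Step~1 there is a $1$-cochain $u$ such that $e + \delta u$ is locally constant.
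Replace $h$ by $h + t^m u$.
Modulo $t^{m+1}$, this leaves the flows unchanged and adds $t^m \delta u$ to $c$.
The new series are therefore $(m+1)$-good. \qed

\section{Proof of main results}

\subsection{Covers and torus factors}

For Galois covers and without the torus, the next lemma is~\cite[Prop.~5.3]{GS21}.

\begin{lem} \label{descent}
Let $\gamma \colon X' \to X$ be a quasi-\'etale cover of compact spaces, $T$ a complex torus, and $W = X' \times T$.
If $\Deflt(W)$ is smooth, then so is $\Deflt(X)$.
\end{lem}

\begin{proof}
A vector field $v$ on $U \subset X$ lifts uniquely to $\gamma^{-1}(U)$, and then to a vector field $\wt v$ on $\gamma^{-1}(U) \times T$ with zero component along $T$.
The induced map
\[ \HH^2(X, \sT_X) \longrightarrow \HH^2(W, \sT_W) \]
is injective.
Indeed, a left inverse is obtained by restricting to $X' \times \{ 0 \}$, dropping the component along $T$, and applying $1 / \deg \gamma$ times the trace $\gamma_* \sT_{X'} \to \sT_X$.
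(The trace is the sum over the sheets where $\gamma$ is \'etale, extended by normality.)

The lifting $v \mapsto \wt v$ preserves Lie brackets.
By the Baker--Campbell--Hausdorff formula, a deformation $(\exp v_{ij})$ of $X$ over $A_m$ therefore gives a deformation $(\exp \wt v_{ij})$ of $W$.
For the same reason, the obstruction cocycle~\eqref{obs} of the second is the lift of that of the first.
The obstruction class on $W$ vanishes, hence so does the one on $X$.
We conclude by Lemma~\ref{crit}.
\end{proof}

\subsection{Proof of Theorem~\ref{btt}}

Suppose that $X$ is not exceptional, or that $\HH^2(X, \sO_X) \ne 0$.
Note that $\wt q(X) < n - 3$ forces $n = 4$ and $\wt q(X) = 0$.
So in all cases there is a quasi-\'etale cover $X' \to X$ with
\[ q(X') \ge n - 2 \qquad \text{or} \qquad \HH^2(X', \sO_{X'}) \ne 0. \]
Both conditions persist on further covers, so by Fact~\ref{index} we may assume $\omega_{X'} \cong \sO_{X'}$.
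Let $T$ be a torus of dimension $4 - n$.
Then $W = X' \times T$ is a compact K\"ahler klt fourfold with trivial canonical sheaf, and $h^1(W, \sO_W) \ge 2$ or $h^2(W, \sO_W) \ge 1$.
By Proposition~\ref{symp}, $W$ is symplectic.
By Theorem~\ref{unob}, $\Deflt(W)$ is smooth, and by Lemma~\ref{descent}, so is $\Deflt(X)$. \qed

\subsection{Proof of Theorem~\ref{example}}

Put $N = n + 2 \ge 5$ and $(a_1, \dots, a_{n+1}) = (4, 4, 3, \dots, 3)$.
Let $X \subset \PP^{n+1}$ be the closure of the affine hypersurface defined by
\[ f = \sum_{i=1}^{n+1} \lambda_i \, p_i(x_i), \qquad p_i(x) = x^{a_i} - x^N, \]
where $\lambda_1 = 1$ and the other $\lambda_i \in \C^*$ are general.
Subscripts on $f$ and $g$ will denote partial derivatives.

\subsubsection*{Step 1: Geometry of $X$}
The hyperplane section at infinity $D = \{ \sum \lambda_i x_i^N = 0 \}$ is smooth, so $X$ is smooth along $D$.
The critical points of $f$ form a finite set that does not depend on $\lambda$.
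The only multiple root of $p_i$ is $0$, so at each critical point other than the origin, some $p_i(x_i)$ is non-zero.
For general $\lambda$ these points therefore lie off $X$, and $\sing X = \{ 0 \}$.
If $n = 4$, the non-zero critical values of the $p_i$ are $4/27$ and $1/4$.
They are positive, so we may take all $\lambda_i = 1$.

In suitable local coordinates at the origin, $f = \sum y_i^{a_i}$.
Such a singularity is canonical if and only if $\sum 1/a_i > 1$~\cite[\S4]{Rei80}.
Here the sum is $\frac12 + \frac{n-1}3 > 1$.
Adjunction gives $\omega_X \cong \sO_X$.

A quasi-\'etale cover $\gamma \colon X' \to X$ is \'etale over $D \subset \reg X$, by purity of the branch locus.
The divisor $\gamma^{-1}(D)$ is ample, hence connected, while $D$ is simply connected by the Lefschetz theorem.
So $\deg \gamma = 1$, and $\wt q(X) = h^1(X, \sO_X) = 0$.

\subsubsection*{Step 2: A first order deformation}
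Set
\[ \mu = x_2^2 + x_3 \cdots x_{n+1}, \qquad g = 4 x_1^3 \mu. \]
As $\deg g = N$, the equation $f + tg = 0$ defines a deformation $X_1 \subset \PP^{n+1}_{A_1}$ of $X$.
Since $f_1 = 4 x_1^3 - N x_1^{N-1}$, the function $v_1 = -g / f_1$ is holomorphic at the origin, and $v_1 \equiv -\mu$ modulo $x_1$.
Put $v_i = 0$ for $i > 1$.
Then
\begin{equation} \label{first}
g + \textstyle\sum v_i f_i = 0.
\end{equation}
So $x \mapsto x + tv$ trivializes $X_1$ near the only singular point, and $X_1$ is locally trivial.

\subsubsection*{Step 3: The obstruction}
Suppose that $X_1$ has a locally trivial extension $X_2$ over $A_2$.
Since $\HH^2(X, \sO_X) = 0$ and $\HH^1(X, \sO_X(1)) = 0$, the line bundle $\sO_{X_1}(1)$ and its sections extend to $X_2$.
Hence the embedding of $X_1$ extends to $X_2$.
The embedded extensions of $X_1$ form a torsor under $\HH^0(X, \sO_X(N))$, so $X_2$ is given by
\[ f + tg + t^2 h = 0 \qquad \text{for a polynomial $h$ of degree at most $N$.} \]

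Let $R = \C\{x\} / (f)$.
A trivialization $\sO_{X_2, 0} \to R \otimes A_2$ sends $x_i$ to $x_i + t v_i' + t^2 w_i$, where $v'$ also solves~\eqref{first} in $R$.
Thus $\theta = \sum (v_i - v_i') \, \partial / \partial x_i$ is a derivation of $R$.
After composing the trivialization with $\exp(t \theta)$, we may assume that $v' = v$.
Substituting into the equation of $X_2$ and taking the coefficient of $t^2$ gives
\[ h + v_1 g_1 + \tfrac12 v_1^2 f_{11} + \textstyle\sum w_i f_i = 0 \quad \text{in } R. \]
Reduce this modulo the monomial ideal
\[ I = (x_1^3, x_2^3, x_3^2, \dots, x_{n+1}^2) \subset \C\{x\}, \]
which contains $f$ and all the $f_i$.
We have $v_1 g_1 \equiv -12 x_1^2 \mu^2$ and $\frac12 v_1^2 f_{11} \equiv 6 x_1^2 \mu^2$.
Hence
\[ h \equiv 6 x_1^2 \mu^2 \equiv 12 \, x_1^2 x_2^2 x_3 \cdots x_{n+1} \pmod I. \]
The last monomial does not lie in $I$, so it occurs in $h$.
But its degree is $N + 1$, a contradiction.
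By Lemma~\ref{crit}, $\Deflt(X)$ is not smooth. \qed

\begin{rem}[Sharpness of Theorem~\ref{btt}] \label{sharp}
The quintic threefold of Theorem~\ref{example} falls under exception~\ref{exc.1}, and the sextic fourfold under~\ref{exc.2}.
By Lemma~\ref{descent}, the product of the quintic with an elliptic curve is obstructed as well.
Having $q = 1$, it must fall under~\ref{exc.1}.
So each exceptional case contains an obstructed example in every dimension where it can occur, even with $\dim \sing X \le 1$.
\end{rem}

\subsection{Proof of Corollary~\ref{kod}}

If $\HH^2(X, \sO_X) \ne 0$, then $\Deflt(X)$ is smooth by Theorem~\ref{btt}.
The projective fibres are then dense by~\cite[Thm.~1.2]{GS21}, as recalled in the introduction.

Suppose that $\HH^2(X, \sO_X) = 0$.
Then a K\"ahler resolution of $X$ is projective by Kodaira's criterion.
A K\"ahler Moishezon space with rational singularities is projective~\cite{Nam02}, so $X$ is projective.
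For the semiuniversal family $\rho \colon \mathfrak X \to \Deflt(X)$, base change gives $(R^2 \rho_* \sO_{\mathfrak X})_0 = 0$.
By the exponential sequence, an ample class in $\HH^2(X, \Z) = (R^2 \rho_* \Z)_0$ comes from a line bundle on a neighbourhood of $X$ in $\mathfrak X$.
This bundle is ample on $X$, hence on all nearby fibres. \qed

\begin{thebibliography}{CGGN22}

\bibitem[BGL22]{BGL22}
B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

\bibitem[BL21]{BL21}
B.~Bakker and C.~Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[BL22]{BL22}
B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

\bibitem[CGP23]{CGP23}
J.~Cao, H.~Guenancia and M.~P\u aun, \emph{Variation of singular K\"ahler--Einstein metrics: Kodaira dimension zero}, J. Eur. Math. Soc. \textbf{25} (2023).

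\bibitem[CGGN22]{CGGN22}
B.~Claudon, P.~Graf, H.~Guenancia and P.~Naumann, \emph{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. Reine Angew. Math. \textbf{786} (2022).

\bibitem[FM12]{FM12}
D.~Fiorenza and M.~Manetti, \emph{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds}, Homology Homotopy Appl. \textbf{14} (2012).

\bibitem[FK87]{FK87}
H.~Flenner and S.~Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987).

\bibitem[Fuj22]{Fuj22}
O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[GG09]{GG09}
A.~Gourevitch and D.~Gourevitch, \emph{Geometry of obstructed equisingular families of projective hypersurfaces}, J. Pure Appl. Algebra \textbf{213} (2009); arXiv:0803.2026.

\bibitem[Gra21]{Gra21}
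P.~Graf, \emph{A decomposition theorem for singular K\"ahler spaces with trivial first Chern class of dimension at most four}, arXiv:2101.06764. Journal version: Ann. Fac. Sci. Toulouse Math. \textbf{32} (2023), 893--909.

\bibitem[GK14]{GK14}
P.~Graf and S.~Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014).

\bibitem[GS21]{GS21}
P.~Graf and M.~Schwald, \emph{The Kodaira problem for K\"ahler spaces with vanishing first Chern class}, Forum Math. Sigma \textbf{9} (2021); arXiv:2001.06339.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, in: Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. \textbf{70} (2016), 67--113.

\bibitem[HW26]{HW26}
C.~Hacon and P.~Wang, \emph{Algebraic approximation of minimal models of K\"ahler varieties}, arXiv:2612.29544.

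\bibitem[Hit12]{Hit12}
N.~Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[KV02]{KV02}
D.~Kaledin and M.~Verbitsky, \emph{Period map for non-compact holomorphically symplectic manifolds}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[KM92]{KM92}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KuV19]{KuV19}
N.~Kurnosov and M.~Verbitsky, \emph{Deformations and BBF form on non-K\"ahler holomorphically symplectic manifolds}, arXiv:1908.05258.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

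\bibitem[Nam01]{Nam01}
Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001).

\bibitem[Nam02]{Nam02}
Y.~Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002).

\bibitem[Rei80]{Rei80}
M.~Reid, \emph{Canonical $3$-folds}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

\end{thebibliography}

\end{document}
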